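\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\EE}{\mathbb E}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\title{Average Steiner Distance versus Average Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The average Steiner $k$-distance $\mu_k(G)$ is the expected length of a shortest tree joining $k$ random vertices of a graph $G$. In 1996, Dankelmann, Oellermann, and Swart raised the problem of bounding $\mu_k(G)$ from below in terms of the average distance $\mu(G)$, and conjectured that paths minimize the ratio. We determine the minimum of $\mu_k(G)/\mu(G)$ over weighted graphs on $n$ vertices for all $4\le k\le n$, together with the cases of equality. For unweighted graphs and fixed $k\ge4$, we show that the minimum is $2-2^{2-k}+\Theta(n^{-2/3})$, which for large $n$ is below the value for paths. The inequality extends to independent random points in a metric space.
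\end{abstract}

\section{Introduction}

The \emph{Steiner distance} of a set $S$ of vertices in a connected graph is the least size of a connected subgraph containing $S$. It was introduced by Chartrand, Oellermann, Tian, and Zou \cite{COTZ}, and for $|S|=2$ it is the usual distance. Its average over all sets of a given size was first studied by Dankelmann, Oellermann, and Swart \cite{DOS,DSO}. The corresponding sum is known as the Steiner Wiener index \cite{LMG}. Much is known about its extremal values \cite{Dankelmann} and about the values it can take \cite{BM,BS}; the subject is surveyed by Mao \cite{Mao}.

Computing a Steiner distance is NP-hard in general, while ordinary distances are easy to find. One would therefore like to know how far the average distance $\mu$ controls the average Steiner $k$-distance $\mu_k$. In one direction the answer is simple: $\mu_k\le(k-1)\mu$, with equality for complete graphs \cite{DOS}. The other direction was left open in \cite{DOS} (see also \cite{Mao}), with the conjecture that paths are extremal, that is,
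\begin{equation}\label{DOS conjecture}
\mu_k(G)\ge\frac{3(k-1)}{k+1}\,\mu(G)
\end{equation}
for every connected graph $G$ on $n\ge k$ vertices. This was verified there for $k=3$ and for $k=n$.

For $k\ge4$, inequality (\ref{DOS conjecture}) already fails for trees (Proposition \ref{fork}). We recall a counterexample being attributed to Jiang, although we cannot supply a reference, and we claim no priority for this elementary fact. Our concern is the lower bound that should replace (\ref{DOS conjecture}). For trees it can be found one edge at a time. In a general graph, however, the Steiner trees of different sets need not have anything in common. The obvious argument, that an edge of a Steiner tree separates at most $k^2/4$ pairs of terminals, gives only $\mu_k\ge(2-2/k)\mu$. We show that the correct constant approaches $2$ exponentially fast.

We now give the definitions needed to state this. A \emph{weighted graph} is a finite connected graph $G$ with nonnegative edge weights. For $S\subseteq V(G)$, let $d(S)$ be the least total weight of a tree in $G$ containing $S$, and write $d(x,y)=d(\{x,y\})$. If $G$ has $n$ vertices, put
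\[\mu_k(G)=\binom nk^{-1}\sum_{|S|=k}d(S),\qquad \mu(G)=\mu_2(G).\]
We always assume $\mu(G)>0$. An unweighted graph is one in which every weight is $1$. Finally, let
\[c(n,k)=\frac{\binom n2}{\fl{n/2}\ce{n/2}}\left(1-\frac{\binom{\fl{n/2}}k+\binom{\ce{n/2}}k}{\binom nk}\right).\]

Our first theorem solves the problem exactly for weighted graphs.

\begin{theorem}\label{weighted theorem}
Let $4\le k\le n$, and let $G$ be a weighted graph on $n$ vertices.
\begin{enumerate}[(i)]
\item We have $\mu_k(G)\ge c(n,k)\,\mu(G)$.
\item Equality holds if and only if there are $D>0$ and a map $f\colon V(G)\to[0,D]$ such that $d(x,y)=|f(x)-f(y)|$ for all $x,y$, and each of the values $0$ and $D$ is taken at least $\fl{n/2}$ times.
\end{enumerate}
\end{theorem}

The extremal graphs have edges of weight zero. If weights are required to be positive, then by continuity $c(n,k)$ is still the best constant. We omit $k=3$, where $c(n,3)=3/2$ and the inequality is the known case of (\ref{DOS conjecture}).

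For fixed $k$ we have $c(n,k)=2-2^{2-k}+O(1/n)$. Our second theorem shows that unweighted graphs have the same limit, and finds the order of the next term.

\begin{theorem}\label{unweighted theorem}
Fix $k\ge4$. The minimum of $\mu_k(G)/\mu(G)$ over connected unweighted graphs on $n$ vertices is
\[2-2^{2-k}+\Theta(n^{-2/3}).\]
In particular, every sufficiently large connected graph satisfies $\mu_k(G)>(2-2^{2-k})\mu(G)$, and no larger constant has this property.
\end{theorem}

We expect that small graphs are no exception, but we have not proved this. For them we have only the bound of Theorem \ref{weighted theorem}.

\begin{conjecture}\label{small conjecture}
If $G$ is a connected unweighted graph on $n\ge k\ge4$ vertices, then $\mu_k(G)>(2-2^{2-k})\mu(G)$.
\end{conjecture}

Section \ref{preliminaries section} fixes notation and treats a single cut. Theorem \ref{weighted theorem} is proved in Section \ref{weighted section}, and Theorem \ref{unweighted theorem} in Section \ref{unweighted section}. A version for metric spaces appears at the end of the paper as Theorem \ref{metric theorem}.

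\section{Notation and preliminaries}\label{preliminaries section}

Throughout, $4\le k\le n$, and we write
\[M=n-2,\qquad N=k-2.\]
We set $\binom am=0$ when $m<0$ or $m>a$. Implied constants may depend on $k$.

For vertices $x,y,w$, the \emph{Gromov product} \cite{Gromov} is
\[(y\cdot w)_x=\tfrac12\big(d(x,y)+d(x,w)-d(y,w)\big).\]
It is nonnegative by the triangle inequality, and it vanishes exactly when $x$ lies \emph{between} $y$ and $w$, meaning that $d(y,x)+d(x,w)=d(y,w)$.

Given an ordered pair $(z,x)$ of distinct vertices, we write $D=d(z,x)$ and define the \emph{position} of a vertex $w$ to be
\[u(w)=(x\cdot w)_z.\]
Since $(x\cdot w)_z+(z\cdot w)_x=D$, positions lie in $[0,D]$, and reversing the pair replaces $u$ by $D-u$. For $0<t<D/2$, call a vertex $w\notin\{z,x\}$ \emph{near} if $u(w)<t$, \emph{far} if $u(w)>D-t$, and \emph{middle} otherwise. Let $A(t)$, $B(t)$, and $C(t)$ count the near, middle, and far vertices, respectively. These numbers sum to $M$. Reversing the pair exchanges $A(t)$ and $C(t)$.

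For $1\le j\le n-1$, let $q_k(j)$ be the probability that a uniformly random $k$-set meets both sides of a fixed partition of the vertices into sets of sizes $j$ and $n-j$. Thus $c(n,k)=q_k(\fl{n/2})/q_2(\fl{n/2})$. In a tree, each edge whose sides have sizes $j$ and $n-j$ contributes $q_k(j)$ times its weight to $\mu_k$; see \cite{LMG}. We will compare $q_k$ with $q_2$ through the function
\[F(a)=\sum_{m=0}^{N}\frac{\binom am}{\binom Mm}\qquad(a=0,1,\ldots,M).\]

\begin{lemma}\label{cut lemma}
For $1\le j\le n-1$, we have
\[\frac{q_k(j)}{q_2(j)}=\frac{F(j-1)+F(n-1-j)}2.\]
Moreover, $F(a)+F(M-a)\ge2c(n,k)$ for $0\le a\le M$, with equality if and only if $a\in\{\fl{M/2},\ce{M/2}\}$.
\end{lemma}
\begin{proof}
List a random $k$-set in random order as $x_1,\ldots,x_k$. It meets both sides if and only if, for some (necessarily unique) $m\in\{0,\ldots,N\}$, the vertices $x_1,\ldots,x_{m+1}$ lie on one side and $x_{m+2}$ lies on the other. Exposing $x_1$ and $x_{m+2}$ first, we see that this event has probability
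\[\frac{q_2(j)}2\cdot\frac{\binom{j-1}m+\binom{n-1-j}m}{\binom Mm}.\]
Summing over $m$ gives the identity. Next, since $N\ge2$, for $0\le a\le M-2$ we have
\[F(a+2)-2F(a+1)+F(a)=\sum_{m=2}^N\frac{\binom a{m-2}}{\binom Mm}>0.\]
So $F(a)+F(M-a)$ is minimized exactly at the stated values of $a$. By the identity with $j=\fl{n/2}$, the minimum is $2c(n,k)$.
\end{proof}

For fixed $k$, we have uniformly in $a$ that
\begin{equation}\label{F asymptotic}
F(a)=\sum_{m=0}^N(a/M)^m+O(1/n).
\end{equation}
Together with Lemma \ref{cut lemma}, this gives $c(n,k)=2-2^{2-k}+O(1/n)$.

\section{Minimum ratio for weighted graphs}\label{weighted section}

The proof of Theorem \ref{weighted theorem} has three steps. First we bound a Steiner distance from below by a sum of Gromov products, one for each terminal. Next we use the triangle inequality to bound each of these products in terms of positions relative to a single pair of vertices. After averaging over the terminals, what is left is an inequality about the three integers $A(t),B(t),C(t)$, which we prove by counting.

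\subsection{An inequality with remainder: proof of Theorem \ref{weighted theorem}}

The following lemma is the source of both lower bounds in this paper. In it, $\EE$ denotes the average over ordered pairs $(z,x)$ of distinct vertices, and we abbreviate $A(t),B(t),C(t)$ to $A,B,C$.

\begin{lemma}\label{main lemma}
Every weighted graph $G$ on $n$ vertices satisfies
\[\mu_k(G)\ge\EE\int_0^{D/2}\Phi(A,B,C)\,dt+2^{3-k}\rho(G),\]
where
\begin{align*}
\Phi(A,B,C)&=\frac{F(A+\fl{B/2})+F(C+\ce{B/2})}2+\frac{F(A+\ce{B/2})+F(C+\fl{B/2})}2,\\
\rho(G)&=\EE\int_0^{D/2}\frac{B(B-1)}{M(M-1)}\,dt.
\end{align*}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{weighted theorem} assuming Lemma \ref{main lemma}]
In each of the two fractions defining $\Phi$, the arguments of $F$ sum to $M$. Hence $\Phi\ge2c(n,k)$ by Lemma \ref{cut lemma}. As $\EE D=\mu(G)$, we obtain
\begin{equation}\label{remainder inequality}
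\mu_k(G)\ge c(n,k)\,\mu(G)+2^{3-k}\rho(G).
\end{equation}
Since $\rho(G)\ge0$, this proves (i).

Suppose that a map $f$ as in (ii) exists. Then $d(S)=\max_Sf-\min_Sf$: one inequality holds because $d(S)$ is at least the diameter of $S$, and the other follows by joining the vertices of $S$ in order of their $f$-values. All but finitely many thresholds in $(0,D)$ split $V(G)$ into sets of sizes $\fl{n/2}$ and $\ce{n/2}$. Therefore $\mu_k(G)=Dq_k(\fl{n/2})$ and $\mu(G)=Dq_2(\fl{n/2})$, and equality holds.

Conversely, suppose that equality holds. For a pair with $D>0$ and all sufficiently small $t>0$, the near vertices are those in position $0$ and the far vertices are those in position $D$. For these $t$ we must have $B\le1$ and $\Phi=2c(n,k)$.

Take $(z,x)$ with $D$ maximal. If $u(w)=0$, then $d(x,w)=D+d(z,w)$, so $d(z,w)=0$. Likewise $u(w)=D$ implies $d(x,w)=0$. Thus $A+1$ vertices are at distance $0$ from $z$, and $C+1$ vertices are at distance $0$ from $x$.

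\emph{Case 1: $B=0$.} Lemma \ref{cut lemma} gives $|A-C|\le1$, so $f=u$ has the required properties.

\emph{Case 2: $B=1$.} Lemma \ref{cut lemma} gives $|A-C-1|\le1$ and $|A+1-C|\le1$. Hence $A+1=C+1=\fl{n/2}\ge2$. Let $w$ be the middle vertex, so that $0<u(w)<D$ and $d(z,w)=u(w)+(z\cdot x)_w$. Relative to the pair $(z,w)$, every vertex at distance $0$ from $x$ has position $(w\cdot x)_z=u(w)$. If $(z\cdot x)_w>0$, this position lies strictly between $0$ and $d(z,w)$, and the pair $(z,w)$ has at least two middle vertices for small $t$. This is impossible. So $w$ lies between $z$ and $x$, and again $f=u$ has the required properties.
\end{proof}

\subsection{A lower bound for Steiner distance}

Let $x_1,\ldots,x_k$ be distinct vertices. Put $\gamma_2=d(x_1,x_2)$ and $\gamma_3=(x_1\cdot x_2)_{x_3}$. For $j\ge4$, let $\gamma_j$ be the \emph{second smallest}, counted with multiplicity, of the numbers
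\[(x_a\cdot x_b)_{x_j}\qquad(1\le a<b<j).\]

It is classical that a tour around a tree uses each edge twice (see \cite{SS} for a study of such tours). Building a tour by successive insertions is also a standard device \cite{RSL}. Together these give the next lemma with the smallest product in place of $\gamma_j$. The improvement, which is essential for us, comes from the fact that a tour around a tree always offers two places to insert a new vertex.

\begin{lemma}\label{insertion lemma}
We have $d(\{x_1,\ldots,x_k\})\ge\gamma_2+\gamma_3+\cdots+\gamma_k$.
\end{lemma}
\begin{proof}
Let $T$ be any tree in $G$ containing $x_1,\ldots,x_k$, and let $T_j$ be its smallest subtree containing $x_1,\ldots,x_j$. For $3\le j\le k$ we construct a cyclic ordering $\mathcal C_j$ of $x_1,\ldots,x_j$ with the following properties.
\begin{enumerate}[(a)]
\item The $j$ paths in $T$ that join consecutive vertices of $\mathcal C_j$ cover every edge of $T_j$ exactly twice.
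\item The sum of $d(y,w)$ over the $j$ consecutive pairs $\{y,w\}$ is at least $2(\gamma_2+\cdots+\gamma_j)$.
\end{enumerate}
For $j=3$, each edge of $T_3$ separates one of $x_1,x_2,x_3$ from the other two. So (a) holds, and (b) holds with equality.

Suppose $j\ge4$ and $\mathcal C_{j-1}$ has been constructed. The tree $T_j$ is obtained from $T_{j-1}$ by adding a path, possibly trivial, from $x_j$ to a vertex $v$ of $T_{j-1}$. Choose an edge of $T_{j-1}$ incident with $v$. By (a), two of the paths contain this edge. Since $j-1\ge3$, they correspond to two different pairs of vertices. At least one of these pairs, say $\{y,w\}$, therefore satisfies $(y\cdot w)_{x_j}\ge\gamma_j$.

Form $\mathcal C_j$ by inserting $x_j$ between $y$ and $w$. Because $v$ lies on the path from $y$ to $w$, the two new paths together cover that path once and the path from $x_j$ to $v$ twice. This preserves (a). The sum in (b) increases by $2(y\cdot w)_{x_j}\ge2\gamma_j$, which preserves (b).

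Finally, $d(y,w)$ is at most the weight of the path in $T$ from $y$ to $w$. Properties (a) and (b) for $j=k$ thus show that $T$ has weight at least $\gamma_2+\cdots+\gamma_k$.
\end{proof}

We next express a lower bound for $\gamma_j$ in terms of one pair of vertices.

\begin{lemma}\label{projection lemma}
Let $2\le j\le k$, and take positions relative to the pair $(z,x)=(x_1,x_j)$. Let $E_t$ be the event that all of $x_2,\ldots,x_{j-1}$ are near. Let $E'_t$ be the event that none of them is far and at most two of them are middle. Then
\[\gamma_j\ge\int_0^{D/2}\big(\mathbf 1_{E_t}+\mathbf 1_{E'_t}\big)\,dt.\]
\end{lemma}
\begin{proof}
Let $u_1\ge u_2\ge u_3$ be the three largest entries of the list $u(x_2),\ldots,u(x_{j-1}),0,0,0$. We claim that
\begin{equation}\label{order statistics}
\gamma_j\ge\max\{0,\,D-u_1-u_3\}.
\end{equation}
For $j=2$ and $j=3$ this is an equality. Let $j\ge4$. For any $y,w$, the triangle inequality $d(y,w)\le d(y,z)+d(z,w)$ gives
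\[(y\cdot w)_x\ge\frac{d(x,y)-d(z,y)}2+\frac{d(x,w)-d(z,w)}2=D-u(y)-u(w).\]
Since $u(x_1)=0$, the three largest positions among $x_1,\ldots,x_{j-1}$ are $u_1,u_2,u_3$. So all pairs $\{y,w\}$ of these vertices, with at most one exception, satisfy $u(y)+u(w)\le u_1+u_3$. This proves (\ref{order statistics}).

The right side of (\ref{order statistics}) is the length of the (possibly empty) interval $I=[u_1,D-u_3]$. Let $0<t<D/2$. If $E_t$ holds, then $u_3\le u_1<t<D-t$, so $t\in I$. If $E'_t$ holds, then $u_1\le D-t$ and $u_3<t$, so $D-t\in I$. The integral is therefore at most the length of $I$.
\end{proof}

\subsection{Averaging over the terminals}

Fix nonnegative integers $A,B,C$ with sum $M$, and define
\[s_i=\sum_{m=0}^N\frac{\binom A{m-i}}{\binom Mm},\qquad Q(A,B)=2s_0+Bs_1+\binom B2s_2.\]
Suppose that $A$ near, $B$ middle, and $C$ far vertices are listed in uniformly random order. The probability that the first $m$ include no far vertex and exactly $i$ middle vertices is $\binom Bi\binom A{m-i}/\binom Mm$. Hence $Q(A,B)$ is the sum, over $0\le m\le N$, of the probabilities of the two events in Lemma \ref{projection lemma} for the first $m$ vertices.

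\begin{lemma}\label{counting lemma}
We have
\[Q(A,B)\ge F(A+\fl{B/2})+F(A+\ce{B/2})+2^{3-k}\,\frac{B(B-1)}{M(M-1)}.\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{main lemma} assuming Lemma \ref{counting lemma}]
Let $(x_1,\ldots,x_k)$ be a uniformly random sequence of distinct vertices. For each $j\ge2$, the pair $(x_1,x_j)$ is uniformly distributed. Given this pair, $x_2,\ldots,x_{j-1}$ are distributed as the first $j-2$ terms of a random ordering of the other $M$ vertices. Taking expectations in Lemmas \ref{insertion lemma} and \ref{projection lemma}, we find that
\[\mu_k(G)\ge\EE\int_0^{D/2}Q(A,B)\,dt=\EE\int_0^{D/2}\frac{Q(A,B)+Q(C,B)}2\,dt,\]
where the equality comes from reversing the pair. Now apply Lemma \ref{counting lemma} to $Q(A,B)$ and to $Q(C,B)$.
\end{proof}

It remains to prove the counting inequality. We expand the two values of $F$ in terms of the $s_i$ and show that the terms with $i\ge2$ decay geometrically.

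\begin{proof}[Proof of Lemma \ref{counting lemma}]
Let $R=B+C$, and put $g_i=\binom Ris_i$ for $0\le i\le R$. We first show that
\begin{equation}\label{monotone gaps}
g_0\ge g_1\ge\cdots\ge g_R.
\end{equation}
In the random ordering above, $g_i$ is the expected number of $m\in\{0,\ldots,N\}$ such that exactly $i$ of the first $m$ vertices are not near. The $R$ vertices that are not near divide the near vertices into consecutive blocks of sizes $a_0,\ldots,a_R\ge0$. All vectors $(a_0,\ldots,a_R)$ with sum $A$ are equally likely, so the $a_i$ are exchangeable. Put
\[b_i=\max\{0,\,N+1-(i+a_0+\cdots+a_{i-1})\}.\]
Then $g_i$ is the expectation of $\min\{a_i+1,b_i\}$. For $i<R$ we have $b_{i+1}\le b_i$, and the pairs $(a_{i+1},b_i)$ and $(a_i,b_i)$ have the same distribution. This proves (\ref{monotone gaps}).

Now let $y\in\{\fl{B/2},\ce{B/2}\}$, so that $y\le R$ and $2y\le R+1$. Vandermonde's identity gives
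\[F(A+y)=\sum_{i=0}^{N}\binom yis_i.\]
For $i\le y$, the $i$th term equals $g_i\binom yi/\binom Ri$. For $1\le i<y$, we have
\[\frac{\binom y{i+1}/\binom R{i+1}}{\binom yi/\binom Ri}=\frac{y-i}{R-i}\le\frac12.\]
Together with (\ref{monotone gaps}), this shows that each term with $i\ge3$ is at most half of the preceding one; terms with $i>y$ vanish. Therefore
\[F(A+y)\le s_0+ys_1+(2-2^{2-N})\binom y2s_2.\]
We add this inequality for the two choices of $y$. Since $\binom{\fl{B/2}}2+\binom{\ce{B/2}}2\le\frac12\binom B2$, we get
\[F(A+\fl{B/2})+F(A+\ce{B/2})\le Q(A,B)-2^{1-N}\binom B2s_2.\]
The term $m=2$ shows that $s_2\ge1/\binom M2$, and $1-N=3-k$. The lemma follows.
\end{proof}

\section{Unweighted graphs}\label{unweighted section}

To prove Theorem \ref{unweighted theorem}, we estimate the remainder in (\ref{remainder inequality}). An unweighted graph differs from the extremal weighted graphs in two ways: distinct vertices cannot be at distance $0$, and a long shortest path must contain many vertices. Each difference gives a lower bound for $\rho(G)$.

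\begin{lemma}\label{remainder lemma}
If $G$ is a connected unweighted graph on $n\ge23$ vertices, then
\[\rho(G)\ge\frac1{128}\left(1+\frac{\mu(G)^3}{n^2}\right).\]
\end{lemma}
\begin{proof}
Here $D\ge1$ and all positions are multiples of $1/2$. So for $0<t<1/2$, the number $B(t)$ equals the number $B_0$ of vertices whose position is neither $0$ nor $D$. We have $u(w)=0$ exactly when $z$ lies between $x$ and $w$, and $u(w)=D$ exactly when $x$ lies between $z$ and $w$. Of three distinct vertices, at most one lies between the other two. Hence a random triple $(z,x,w)$ of distinct vertices has $u(w)\in\{0,D\}$ with probability at most $2/3$, and $\EE B_0\ge M/3$. By Jensen's inequality and $M\ge21$,
\begin{equation}\label{first remainder}
\rho(G)\ge\frac12\cdot\frac{(M/3)(M/3-1)}{M(M-1)}=\frac{M-3}{18(M-1)}\ge\frac1{20}.
\end{equation}

Next, the interior vertices of a shortest path from $z$ to $x$ have positions $1,\ldots,D-1$. If $D\ge8$ and $t<D/4$, it follows that $B(t)-1\ge D/2-2\ge D/4$. Thus, for every value of $D$,
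\[\int_0^{D/2}B(B-1)\,dt\ge\frac{D^3}{64}-8.\]
Using Jensen's inequality again, we obtain
\begin{equation}\label{second remainder}
n^2\rho(G)\ge M(M-1)\rho(G)\ge\frac{\mu(G)^3}{64}-8.
\end{equation}
Averaging the bounds for $\rho(G)$ in (\ref{first remainder}) and (\ref{second remainder}) proves the lemma, since $\frac1{40}-\frac4{n^2}\ge\frac1{128}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unweighted theorem}]
Let $G$ be a connected graph on $n\ge23$ vertices, and write $\mu=\mu(G)$. Whether $\mu\le n^{2/3}$ or $\mu\ge n^{2/3}$, we have $1/\mu+\mu^2/n^2\ge n^{-2/3}$. So (\ref{remainder inequality}) and Lemma \ref{remainder lemma} give
\[\frac{\mu_k(G)}{\mu(G)}\ge c(n,k)+2^{-k-4}n^{-2/3}=2-2^{2-k}+2^{-k-4}n^{-2/3}-O(1/n).\]

For the upper bound, let $L=\fl{n^{2/3}}$. Let $H$ be the tree formed from a path with $L$ edges by attaching the other $n-L-1$ vertices as leaves, divided as evenly as possible between the two ends. Each edge of the path has sides of sizes $j$ and $n-j$ with $j=n/2+O(L)$. By Lemma \ref{cut lemma} and (\ref{F asymptotic}), such an edge satisfies
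\[\frac{q_k(j)}{q_2(j)}=2-2^{2-k}+O\left(\frac{L^2}{n^2}+\frac1n\right),\]
because the terms linear in $j/n-1/2$ cancel. For large $n$ it also satisfies $q_2(j)\ge1/3$, so $\mu(H)\ge L/3$. Each leaf edge contributes $k/n$ to $\mu_k(H)$, for a total of at most $k$. Hence
\[\frac{\mu_k(H)}{\mu(H)}\le2-2^{2-k}+O\left(\frac{L^2}{n^2}+\frac1n+\frac1L\right)=2-2^{2-k}+O(n^{-2/3}).\qedhere\]
\end{proof}

Since $2-2^{2-k}<3(k-1)/(k+1)$ for $k\ge4$, the trees $H$ violate (\ref{DOS conjecture}) when $n$ is large. For completeness we record a small example as well.

\begin{proposition}\label{fork}
Let $k\ge4$ and $n\ge k+10$. Let $Y$ be the tree obtained from a path on $n-1$ vertices by attaching a leaf to the neighbor of one end. Then $Y$ violates (\ref{DOS conjecture}).
\end{proposition}
\begin{proof}
The path $P_n$ has $\mu_k(P_n)=(k-1)(n+1)/(k+1)$, and so attains equality in (\ref{DOS conjecture}). The edges of $Y$ have the same side sizes as those of $P_n$, except that one edge with a side of size $2$ is replaced by one with a side of size $1$. Consequently
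\[\mu_k(P_n)-\mu_k(Y)=\frac{k(n-k)}{n(n-1)},\qquad\mu(P_n)-\mu(Y)=\frac{2(n-3)}{n(n-1)}.\]
So $Y$ violates (\ref{DOS conjecture}) if and only if
\[k(k+1)(n-k)-6(k-1)(n-3)=(k-3)\big((k-2)n-(k^2+4k-6)\big)\]
is positive. This is the case when $k\ge4$ and $n\ge k+10$.
\end{proof}

\section{Concluding Remarks}

Beyond Conjecture \ref{small conjecture}, two questions seem natural. One is to find the constant in the term of order $n^{-2/3}$ in Theorem \ref{unweighted theorem}, and the graphs that attain the minimum. The other is to find the least value of $\mu_k/\mu_j$ for $2<j<k$. Our argument gives no upper bound on $\mu_j$, and so does not address this.

Finally, Theorem \ref{weighted theorem} has a counterpart for random points. For points $x_1,\ldots,x_k$ of a metric space $(X,d)$, let $\operatorname{St}(x_1,\ldots,x_k)$ be the infimum of the total edge length of a finite tree whose vertices are points of $X$ and include the $x_i$.

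\begin{theorem}\label{metric theorem}
Let $k\ge4$, and let $X_1,\ldots,X_k$ be independent random points with a common finitely supported distribution on a metric space $(X,d)$. Then
\[\EE\operatorname{St}(X_1,\ldots,X_k)\ge(2-2^{2-k})\,\EE\,d(X_1,X_2).\]
Equality holds for the uniform distribution on two points.
\end{theorem}
\begin{proof}
The proof of Theorem \ref{weighted theorem}(i) uses only the triangle inequality and the fact that a path in a tree is at least as long as the distance between its ends. It therefore applies to any list of $n$ points of $X$, with repeated points treated as distinct vertices joined by edges of length $0$. Apply it to $n$ independent samples and take expectations. This gives $\EE\operatorname{St}(X_1,\ldots,X_k)\ge c(n,k)\,\EE\,d(X_1,X_2)$, and we let $n\to\infty$. For the uniform distribution on two points at distance $1$, the two expectations are $1-2^{1-k}$ and $1/2$.
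\end{proof}

\end{document}
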